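\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\fib}{fib}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\hV}{\widehat{V}}

\title[Detecting $\gamma$ elements in algebraic K-theory]{Detecting $\gamma$ elements in the algebraic K-theory of commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
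\subjclass[2020]{Primary 19D55; Secondary 55Q51, 55P42}

\begin{document}

\begin{abstract}
Angelini-Knoll conjectured that if a commutative ring spectrum $R$ detects the $n$-th Greek letter family, then $\K(R)$ detects the $(n+1)$-st. We prove the case $n=2$ for every $R$ and for most members of the $\gamma$-family at large primes. More precisely, let $p\ge 7$ and let $R$ be any commutative ring spectrum that is not $K(2)$-acyclic. We show that $\gamma_s$ is nonzero in $\K_*(R)$ for all $s$ in a set of at least $(p-3)(p-4)$ residue classes modulo $p^2$, which does not depend on $R$. It follows that $\K(R)$ detects infinitely many $\gamma$ elements if and only if $R$ has height at least two. Examples include the algebraic K-theory of topological modular forms and of complex cobordism, and the threefold iterated algebraic K-theory of finite fields of characteristic different from $p$.
\end{abstract}

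\maketitle
\tableofcontents

\section{Introduction}

The red-shift conjectures of Ausoni--Rognes \cite{AR08} predict that algebraic K-theory raises chromatic height by one. For commutative ring spectra this is now a theorem. Say that $R$ has height $n$ if $K(n)_*R\ne0$ and $K(n+1)_*R=0$, which is unambiguous by \cite{Hahn}. If $R$ has height $n\ge 0$, then $\K(R)$ has height at most $n+1$ by \cite{CMNN,LMMT} and at least $n+1$ by \cite{Yuan,BSY}. The lower bound says that no power of $v_{n+1}$ vanishes in the homotopy of $\K(R)$ with suitable finite coefficients. It does not exhibit any element of the integral groups $\K_*(R)$.

The natural candidates for such elements are the Greek letter families in the stable homotopy groups of spheres. Let $p\ge 7$. Then the Smith--Toda complexes $V(n)$ exist for $n\le 3$ \cite{Toda}, and they fit into cofiber sequences
\[
\Sigma^{2p^n-2}V(n-1)\xrightarrow{\ v_n\ }V(n-1)\longrightarrow V(n)\xrightarrow{\ \delta_n\ }\Sigma^{2p^n-1}V(n-1),
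\]
where $V(-1)=S$ and $v_0=p$. The first three families are
\[
\alpha_s=\delta_0(v_1^s),\qquad \beta_s=\delta_0\delta_1(v_2^s),\qquad \gamma_s=\delta_0\delta_1\delta_2(v_3^s)\qquad (s\ge1).
\]
The element $\gamma_s$ has degree $s(2p^3-2)-2p^2-2p+1$, and it is nonzero by Miller--Ravenel--Wilson \cite{MRW}. A ring spectrum \emph{detects} an element of $\pi_*S$ if the unit map does not send it to zero. Angelini-Knoll proposed the following analogue of the Lichtenbaum--Quillen conjecture, under the assumption that the two families involved exist and are nontrivial.

\begin{conj}[\cite{AK23}]\label{conj}
Let $R$ be a commutative ring spectrum. If $R$ detects the $n$-th Greek letter family, then $\K(R)$ detects the $(n+1)$-st.
\end{conj}

The evidence in \cite{AK23} concerns $n=1$: for $p\ge5$ and a suitable prime power $q$, the spectra $\K(\K(\bF_q))$ and $\K(\K(\bZ))$ detect $\beta_s$ whenever $p\nmid s$. Our main theorem concerns the next height, and it applies to all commutative ring spectra.

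\begin{thm}\label{main}
Let $p\ge7$. There is a subset $\mathcal G\subset\bZ/p^2$ with the following properties.
\begin{enumerate}
\item For each $2\le r\le p-3$, the set $\mathcal G$ contains the class of $r$, and it contains at least $p-3$ of the $p$ classes that reduce to $r$ modulo $p$.
\item Let $R$ be a commutative ring spectrum with $K(2)_*R\ne0$, and let $s$ be a positive integer whose class lies in $\mathcal G$. Then $\K(R)$ detects $\gamma_s$. In fact, $L_{T(3)}\K(R)$ detects $\gamma_s$.
\end{enumerate}
\end{thm}

The indices covered have density at least $(p-3)(p-4)/p^2>1-7/p$. The hypothesis on $R$ is weaker than that of Conjecture \ref{conj}, and it cannot be weakened further.

\begin{cor}\label{cor1}
Let $p\ge7$ and let $R$ be a commutative ring spectrum.
\begin{enumerate}
\item If $R$ detects infinitely many members of the $\beta$-family, then $\K(R)$ detects $\gamma_s$ for every $s>0$ whose class lies in $\mathcal G$.
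\item The spectrum $\K(R)$ detects infinitely many members of the $\gamma$-family if and only if $K(2)_*R\neq0$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor2}
Let $p\ge7$, let $m\ge2$, and let $F$ be a field of characteristic different from $p$, for example a finite field. Each of
\[
\K(\mathrm{tmf}),\qquad \K(MU),\qquad \K(E_m),\qquad \K(\K(ku)),\qquad \K(\K(\K(F)))
\]
detects $\gamma_s$ for every $s>0$ whose class lies in $\mathcal G$.
\end{cor}

At these primes $\mathrm{tmf}$, $MU$ and the Lubin--Tate theory $E_m$ detect no element of positive degree in $\pi_*S_{(p)}$.

The closest earlier work is the calculation of $V(2)_*\TC(BP\langle2\rangle)$ by Angelini-Knoll, Ausoni, Culver, H\"oning and Rognes \cite{AKACHR}, which is our main computational input. Their calculation detects the powers of $v_3$ and the reduction of $\delta_2(v_3)$. The element $\gamma_s$ lies two boundary maps further on, and we detect it with coefficients modulo $(p,v_1^p,v_2^p)$. The workshop report \cite{JS} records AI-generated calculations for $\TC(BP)$, according to which $\gamma_2,\dots,\gamma_p$ and finitely many divided $\gamma$ elements have nonzero image there. It also reports that the first nonzero image on the $3$-line is that of $\alpha_1\beta_{p/p}$, which lies above $\gamma_1$. We do not use these calculations, but they suggest that some restriction on $s$ is needed in Theorem \ref{main}. We do not settle Conjecture \ref{conj} for the indices outside $\mathcal G$, or for $n\ge3$.

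The proof has three parts. First, we filter $BP\langle2\rangle$ by powers of $v_2$. Filtrations of this kind go back to Brun \cite{Brun} and are used in \cite{HW,ABM,AKB}. For $0<m<p$, the $m$-th layer of the induced filtration on $\TC$ is a suspension of $\THH(\ell)$, where $\ell$ is the Adams summand. For $2\le s\le p-3$ we use the cyclotomic Frobenius to show that $\delta_2(v_3^s)$ appears in the $s$-th layer, as a multiple of $\mu^{sp-s-1}$. Known Bockstein differentials in $\THH(\ell)$ then give the leading term
\[
(s+1)(s+2)\,v_1^{p-1}\lambda_1\lambda_2\,\mu^{sp-s-3}
\]
for $\gamma_s$, up to a unit, and a count of degrees shows that this term is not a boundary. Second, the coefficients we use have so few cells that this calculation takes place in the range where $\TC$ agrees with its chromatic localization. This lets $v_3$-periodicity propagate it to infinitely many $s$. Third, the chromatic Nullstellensatz \cite{BSY} and the purity theorem \cite{LMMT,CMNN} reduce an arbitrary $R$ to $BP\langle2\rangle$. This last reduction follows the proof of red-shift in \cite{BSY}.

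\subsection{Conventions}
We fix a prime $p\ge7$. A commutative ring spectrum is an $E_\infty$-ring. The spectra $\THH$ and $\TC$ are $p$-completed, and for connective $R$ we use the formula
\[
\TC(R)=\fib\big(\varphi-\can\colon\THH(R)^{h\bT}\to\THH(R)^{t\bT}\big)
\]
of \cite{NS}. We write $|v_n|=2p^n-2$ and $Y_*N=\pi_*(Y\wedge N)$. We write $E(-)$ and $P(-)$ for exterior and polynomial algebras over $\bF_p$, and $\doteq$ for equality up to a unit.

The complexes $V(0)$, $V(1)$ and $V(2)$ are ring spectra, the maps between them are multiplicative, and we take $v_{n+1}$ to act on $V(n)$ by multiplication, as in \cite{AKACHR}. Let
\[
U=S/(p,v_1^p)
\]
be the cofiber of the $p$-th power of $v_1$ on $V(0)$. It has dimension $2p^2-2p+2$, it is an iterated extension of $p$ suspensions of $V(1)$, and it has a unital multiplication \cite{Oka}.

Let $\ell$ be the $p$-complete connective Adams summand. Let $B$ be the $p$-completion of the $E_3$ $MU$-algebra form of $BP\langle2\rangle$ constructed by Hahn--Wilson \cite{HW}, so that $\pi_*B=\bZ_p[v_1,v_2]$. For a perfect field $k$ of characteristic $p$, let $S_k$ be its spherical Witt vectors, and write $R_k=(R\wedge S_k)^\wedge_p$.

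\section{Overview of the toolkit}

\subsection{Trace methods for $\ell$ and $BP\langle2\rangle$}
We collect the calculations that we will quote. They are due to McClure--Staffeldt \cite{MS}, Ausoni--Rognes \cite{AR02} and Angeltveit--Hill--Lawson \cite{AHL} for $\ell$, and they are proved in \cite{AKACHR} for $B$.

\begin{thm}\label{known}
Let $(R,n)$ be $(\ell,1)$ or $(B,2)$.
\begin{enumerate}
\item There is an isomorphism $V(n)_*\THH(R)\cong E(\lambda_1,\dots,\lambda_{n+1})\otimes P(\mu)$, where $|\lambda_i|=2p^i-1$ and $|\mu|=2p^{n+1}$.
\item The class $v_{n+1}$ is detected by a unit multiple of $t\mu$ in the $\bT$-homotopy fixed point and $\bT$-Tate spectral sequences of $V(n)\wedge\THH(R)$.
\item On $V(n)$-homotopy, the Frobenius $\THH(R)\to\THH(R)^{tC_p}$ is the localization that inverts $\mu$. The $C_p$-Tate spectral sequence for its target collapses at a finite page.
\item For $R=B$, the class $\lambda_2$ is the image of a class $\lambda_2^K\in V(1)_*\TC(B)$, and $E(\lambda_1,\lambda_2,\lambda_3)\otimes P(t\mu)$ injects into the $E^\infty$-page of the $\bT$-Tate spectral sequence.
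\item For $R=\ell$, the $v_1$-Bockstein spectral sequence converging to $V(0)_*\THH(\ell)$ has no differentials of length less than $p$, and $d_p(\mu)\doteq v_1^p\lambda_1$. The mod $p$ Bockstein of $\THH(\ell)/v_1=\THH(\ell;\bZ_p)$ sends $\mu$ to a unit multiple of $\lambda_2$. Both operators are derivations that vanish on $\lambda_1$ and $\lambda_2$.
\end{enumerate}
\end{thm}

\begin{rem}
For a perfect field $k$ of characteristic $p$ we have $\THH(R_k)\simeq\THH(R)_k$. The circle acts trivially on $S_k$, and the cyclotomic Frobenius is semilinear for the Frobenius automorphism of $S_k$. All of the spectral sequences above are therefore tensored with $k$, and Theorem \ref{known} holds for $R_k$ after tensoring with $k$.
\end{rem}

\begin{lem}\label{bockstein}
Suppose $a\not\equiv0,1 \bmod p$ and $c\in k^\times$. Then $\delta_0\delta_1(c\mu^a)\in\pi_*\THH(\ell_k)$ has nonzero image in $U_*\THH(\ell_k)$.
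\end{lem}

\begin{proof}
Let $N=\THH(\ell_k)$. This is an $\ell$-module, so the self-map $v_1$ of $V(0)\wedge N$ is multiplication by $v_1\in\pi_*\ell$. Since $d_p(\mu^a)\doteq a v_1^p\lambda_1\mu^{a-1}$, we can write $\delta_1(c\mu^a)=v_1^{p-1}y$, where $y\in V(0)_*N$ reduces to a unit multiple of $\lambda_1\mu^{a-1}$. The map $\delta_0$ is $\pi_*\ell$-linear, so
\[
\delta_0\delta_1(c\mu^a)=v_1^{p-1}\delta_0(y).
\]
The reduction of $\delta_0(y)$ modulo $(p,v_1)$ is the mod $p$ Bockstein of the reduction of $y$. This is a unit multiple of $(a-1)\lambda_1\lambda_2\mu^{a-2}$, which is nonzero. There are no $v_1$-Bockstein differentials of length less than $p$, so $v_1^{p-1}\delta_0(y)$ is nonzero in $U_*N$.
\end{proof}

\begin{lem}\label{null}
Let $N$ be a spectrum that admits an $\ell$-module structure. Then the self-map $v_2$ of $V(1)\wedge N$ is null. If $N$ is also given a $B$-module structure, then multiplication by $v_2^p\in\pi_*B$ is zero on $U_*N$.
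\end{lem}

\begin{proof}
The $\ell$-linear endomorphisms of $V(1)\wedge\ell=H\bF_p$ lie in nonpositive degrees, which gives the first claim. The $B$-linear endomorphisms of $V(1)\wedge B=B/(p,v_1)$ of degree $|v_2|$ form a group of order $p$. Hence multiplication by $v_2\in\pi_*B$ on $V(1)\wedge N$ agrees with the self-map $v_2$ up to a unit, and it is null. Now use that $U$ is an iterated extension of $p$ suspensions of $V(1)$.
\end{proof}

We need the Lichtenbaum--Quillen property over an arbitrary perfect field and with an explicit range. The argument is the one used in \cite{HW}.

\begin{prop}\label{LQ}
Let $(R,n)$ be $(\ell,1)$ or $(B,2)$, let $k$ be a perfect field of characteristic $p$, and let $e_n=\sum_{i=1}^{n+1}(2p^i-1)$.
\begin{enumerate}
\item The group $V(n+1)_j\TC(R_k)$ vanishes for $j>e_n$.
\item The fiber of $\TC(R_k)\to L_3^f\TC(R_k)$ has homotopy only in negative degrees.
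\end{enumerate}
\end{prop}

\begin{proof}
Let $N=\THH(R_k)$. By Theorem \ref{known}(3), the fiber of $N\to N^{tC_p}$ has $V(n)$-homotopy only in degrees at most $e_n-2p^{n+1}-1$. It therefore has $V(n+1)$-homotopy only in degrees at most $e_n-2$. Homotopy fixed points preserve this bound, so $\varphi\colon V(n+1)_jN^{h\bT}\to V(n+1)_jN^{t\bT}$ is bijective for $j\ge e_n$.

Give $V(n)\wedge N^{t\bT}$ its complete filtration by powers of $t$, whose zeroth stage is $V(n)\wedge N^{h\bT}$. By Theorem \ref{known}(2), multiplication by $v_{n+1}$ lifts to a map that raises this filtration by one and induces multiplication by $t\mu$ on the layers. Its cofiber is a complete filtration of $V(n+1)\wedge N^{t\bT}$ whose $i$-th layer has homotopy $t^i\cdot k\otimes E(\lambda_1,\dots,\lambda_{n+1})$. The map $\can$ factors through the zeroth stage, which has homotopy only in degrees at most $e_n$. So $\can$ is zero on $V(n+1)_j$ for $j>e_n$, and (1) follows.

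Let $C$ be the fiber of $\TC(R_k)\to L^f_{n+1}\TC(R_k)$. Then $V(n+1)_*C=V(n+1)_*\TC(R_k)$, and $V(i-1)_*C$ is $v_i$-power torsion for $0\le i\le n+1$. A nonzero class of degree $j$ in $V(i-1)_*C$ thus has a nonzero multiple killed by $v_i$, and this multiple lifts to a class of degree at least $j+2p^i-1$ in $V(i)_*C$. By descending induction on $i$, the spectrum $C$ has homotopy only in degrees at most $e_n-\sum_{i=0}^{n+1}(2p^i-1)=-1$. This proves (2) for $n=2$. For $n=1$, part (1) shows that $\TC(\ell_k)$ is $T(3)$-acyclic, so $L_3^f\TC(\ell_k)\simeq L_2^f\TC(\ell_k)$.
\end{proof}

From now on we write
\[
A=\TC(B),
\]
which is an $E_2$-ring. We will use the following case of the telescope theorem of Angelini-Knoll for forms of $BP\langle n\rangle$. The assertion about $A$ follows from the one about K-theory, because $A$ is an algebra over $\K(BP\langle2\rangle)$ and both localizations are smashing.

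\begin{thm}[\cite{AK26}]\label{telescope}
For an $E_1$ $MU$-algebra form of $BP\langle2\rangle$, the map $L_3^f\K(BP\langle2\rangle)\to L_3\K(BP\langle2\rangle)$ is an equivalence. Hence $L_3^fA\to L_3A$ is an equivalence.
\end{thm}

\subsection{The $v_2$-adic filtration}
Let $S[x]$ be the free $E_1$-ring on a class $x$ of degree $|v_2|$, graded so that $x$ has weight one. It refines to a graded $E_2$-ring with even cells. Since $\pi_*B$ is even, there is an $E_2$-map $S[x]\to B$ sending $x$ to $v_2$; see \cite[\S4]{HW} or \cite[\S3]{ABM}. Base change of the $x$-adic filtration of $S[x]$ gives a filtered $E_1$ $B$-algebra $F^\bullet B$ with
\[
F^mB\simeq\Sigma^{m|v_2|}B\quad(m\ge0),\qquad \gr B\simeq\ell'\wedge S[x],\qquad \ell'=B\wedge_{S[x]}S .
\]
Here $\pi_*\ell'=\bZ_p[v_1]$. The next lemma is a form of the Hopkins--Miller theorem; compare \cite{ABM}.

\begin{lem}\label{maps}
Let $k$ be an algebraically closed field of characteristic $p$.
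\begin{enumerate}
\item There is an equivalence of $E_1$-rings $\ell'_k\simeq\ell_k$.
\item Let $E$ be a Lubin--Tate theory of height two with residue field $k$. There is a map of $E_1$-rings $L_{K(2)}B_k\to E$ that makes $E$ a free module on $p^2-1$ generators of even degree.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(R,E',n)$ be $(\ell',L_{K(1)}\ell_k,1)$ or $(B,E,2)$, and let $I=(p,\dots,v_{n-1})$. The spectrum $R[v_n^{-1}]$ is Landweber exact, so $E'_*R[v_n^{-1}]$ is even and flat over $E'_*$. It is commutative because it is a quotient of $E'_*B[v_n^{-1}]$. Modulo $I$ it classifies strict isomorphisms between two formal groups of height $n$. By Lazard's theorem, this quotient is a nonzero filtered colimit of finite \'etale algebras over $E'_*/I$. Since $k$ is algebraically closed, it is the ring of locally constant $E'_*/I$-valued functions on a nonempty profinite set.

The homotopy ring of the $E_1$ $E'$-algebra $L_{K(n)}(E'\wedge R)$ is the $I$-adic completion of $E'_*R[v_n^{-1}]$, so idempotents lift uniquely to it. Choose a point of the profinite set, invert all idempotents that take the value one there, and $K(n)$-localize. The result is an $E_1$ $E'$-algebra whose unit map is an equivalence modulo $I$, and hence an equivalence. This gives an $E_1$-map $R\to E'$, which extends to $R_k\to E'$ because $E'$ is a $p$-complete commutative $S_k$-algebra.

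For $n=1$, this map identifies $\ell'_k$ with the connective cover $\ell_k$ of $E'$. For $n=2$, it extends over $L_{K(2)}B_k$, and modulo $(p,v_1)$ it induces the inclusion $k[v_2^{\pm1}]\subset k[u^{\pm1}]$ with $|u|=2$. So $1,u,\dots,u^{p^2-2}$ is a basis.
\end{proof}

For the rest of this subsection and in Sections \ref{first}--\ref{third}, fix an algebraically closed field $k$ of characteristic $p$ and write
\[
T=\THH(B_k),\qquad X=\TC(B_k).
\]
The filtration $F^\bullet B$ induces a $\bT$-equivariant filtration $F^\bullet T$ by $\THH(B)$-modules with $F^0T=T$ and $\gr T\simeq\THH(\ell'_k)\wedge\THH(S[x])$. The spectrum $F^mT$ is $m|v_2|$-connective, and the Frobenius refines to maps
\begin{equation}\label{frob}
F^mT\longrightarrow(F^{pm}T)^{tC_p};
\end{equation}
see \cite[\S3 and Appendix A]{AMMN}. We obtain a filtration of $X$ by the $A$-modules
\[
F^mX=\fib\big(\varphi-\can\colon(F^mT)^{h\bT}\to(F^mT)^{t\bT}\big).
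\]

\begin{prop}\label{layers}
There is an equivalence $\gr^0X\simeq\TC(\ell_k)$. For $0<m<p$ there is an equivalence of spectra
\[
\gr^mX\simeq\Sigma^{m|v_2|+1}\THH(\ell_k),
\]
the spectrum $\gr^mT$ admits an $\ell$-module structure, and the $A$-linear map $\gr^mX\to\gr^mT$ has a retraction as a map of spectra.
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{maps}(1). For $m>0$, the weight $m$ part of $\THH(S[x])$ is $\bT_+\wedge_{C_m}(S^{|v_2|})^{\wedge m}$. So $\gr^mT$ is induced from the $C_m$-spectrum $Y=\THH(\ell_k)\wedge(S^{|v_2|})^{\wedge m}$. The group $C_m$ acts trivially on $\pi_*Y$, because its action on the first factor extends to $\bT$ and $|v_2|$ is even. If $p\nmid m$, then $\bT_+\wedge Y\to\gr^mT$ is therefore a $\bT$-equivariant $p$-adic equivalence. Thus $(\gr^mT)^{t\bT}=0$ and $\gr^mX\simeq(\gr^mT)^{h\bT}\simeq\Sigma Y$. The map $\Sigma Y\to\bT_+\wedge Y$ is split by projection to the top cell.
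\end{proof}

\subsection{The $E(3)$-Adams spectral sequence}\label{adams}
Write $\mathsf E=E(3)$ for Johnson--Wilson theory and $\Ext$ for Ext of $\mathsf E_*\mathsf E$-comodules. For $\mathsf E$-local spectra $Y$ and $Y'$ there is a convergent Adams spectral sequence
\[
\Ext^{i,j}(\mathsf E_*Y,\mathsf E_*Y')\Longrightarrow[Y,Y']_{j-i},
\]
and $\Ext^{i,*}=0$ for $i>3^2+3=12$; see \cite{HS} and \cite[\S2]{Pst}. Suppose that $\mathsf E_*Y$ and $\mathsf E_*Y'$ are concentrated in degrees divisible by $2p-2$. Since $2p-2\ge12$, the spectral sequence collapses. Consequently every comodule map $\mathsf E_*Y\to\mathsf E_*Y'$ is realized, and $[Y,Y']_j=\Ext^{3,j+3}$ whenever $j\equiv-3\bmod 2p-2$.

The class $v_2^p$ is primitive modulo $(p,v_1^p)$, so it is realized by an element of $\pi_*L_3U$. We fix one, again called $v_2^p$, and let
\[
\hV=\operatorname{cofib}\big(v_2^p\colon\Sigma^{p|v_2|}L_3U\to L_3U\big).
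\]
Then $\mathsf E_*\hV=\mathsf E_*/J$ for $J=(p,v_1^p,v_2^p)$. The spectrum $L_2^f\hV$ is both $\mathsf E$-local and $\mathsf E$-acyclic, so it vanishes. It follows that
\begin{equation}\label{acyclic}
N\wedge\hV=0\quad\text{for every $T(3)$-acyclic spectrum $N$.}
\end{equation}
The class $v_3^p$ is primitive modulo $J$, so multiplication by it is realized by an equivalence $w\colon\Sigma^{p|v_3|}\hV\to\hV$. We keep the name $\gamma_s$ for the image of $\gamma_s$ under $S\to U\to\hV$.

\begin{prop}\label{poly}
For each $r\ge1$ there are classes $c_0,c_1,c_2,c_3\in\pi_{|\gamma_r|}\hV$, all killed by $p$, such that $c_0=\gamma_r$ and
\[
\gamma_{r+pj}=w^j\Big(\sum_{i=0}^3\binom ji c_i\Big)\qquad\text{for all }j\ge0 .
\]
\end{prop}

\begin{proof}
Let $I=(p,v_1,v_2)$. Let $\phi\in\Ext^{3,*}(\mathsf E_*/I,\mathsf E_*/J)$ be the Yoneda product of the three extensions corresponding to $\delta_2$, $\delta_1$, $\delta_0$ and the reduction $\mathsf E_*\to\mathsf E_*/J$. Since $|\gamma_s|\equiv-3\bmod2p-2$, the geometric boundary theorem identifies $\gamma_s\in\pi_*\hV$ with $\phi\circ v_3^s$.

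Multiplication by $v_3^p$ is a comodule automorphism of both $\mathsf E_*/I$ and $\mathsf E_*/J$. Define an automorphism $\sigma$ of the $\bF_p$-vector space $\Ext^{3,*}(\mathsf E_*/I,\mathsf E_*/J)$ by $\sigma(\psi)=v_3^{-p}\circ\psi\circ v_3^p$. It acts on the natural spectral sequence
\[
\Ext^i\big(\mathsf E_*,\Ext^{i'}_{\mathsf E_*}(\mathsf E_*/I,\mathsf E_*/J)\big)\Longrightarrow\Ext^{i+i'}(\mathsf E_*/I,\mathsf E_*/J).
\]
The action on the $E_2$-page is trivial, since on Ext of modules multiplication by $v_3^p$ is the same in either variable. There are four filtration quotients in total degree three, so $(\sigma-1)^4=0$. Hence
\[
v_3^{-pj}\circ\phi\circ v_3^{r+pj}=\sigma^j(\phi)\circ v_3^r=\sum_{i=0}^3\binom ji(\sigma-1)^i(\phi)\circ v_3^r ,
\]
and we may take $c_i=(\sigma-1)^i(\phi)\circ v_3^r$.
\end{proof}

\section{Detecting $\gamma$ elements in algebraic K-theory of ring spectra}

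Until Corollary \ref{periodic}, we fix an integer $s$ with $2\le s\le p-3$. We write
\[
d=|\gamma_s|=s|v_3|-2p^2-2p+1,\qquad a=sp-s-1,\qquad Z=X/F^{s+1}X .
\]
The class $\gamma_s''=\delta_2(v_3^s)\in\pi_*V(1)$ has degree $d+2p$, and $\gamma_s=\delta_0\delta_1(\gamma_s'')$.

\subsection{Detecting $v_3^s$ and $\gamma_s''$}\label{first}
We begin with the degree counts used in the argument.

\begin{lem}\label{degrees}
\leavevmode
\begin{enumerate}
\item The group $V(1)_{d+2p}\gr^mX$ is zero for $0<m<s$, and it is $k\{\mu^a\}$ for $m=s$.
\item The group $V(1)_{s|v_3|+2p^2-1}\gr^mX$ is zero for $0<m\le s$.
\item The groups $U_{d+1}\gr^mX$ and $U_{d-p|v_2|}\gr^mX$ are zero for $0<m<s$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{layers} and Theorem \ref{known}(1), the group $V(1)_j\gr^mX$ vanishes unless
\begin{equation}\label{residues}
j+2m-1\equiv0,\ -1,\ 2p-2,\text{ or }2p-1\pmod{2p^2}.
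\end{equation}
Put $i=s-m$, so that $0\le i\le p-4$. The left side of \eqref{residues} is congruent to $-2i$ in case (1) and to $-2i-2$ in case (2). This proves the vanishing claims in (1) and (2). When $m=s$ in case (1), the corresponding degree in $V(1)_*\THH(\ell_k)$ is $d+2p-s|v_2|-1=2p^2a$.

The group $U_j\gr^mX$ vanishes unless \eqref{residues} holds for $j-b(2p-2)$ in place of $j$, for some $0\le b\le p-1$. For $j=d+1$ this condition reads
\[
i+b(p-1)\equiv p^2-p+1\ \text{ or }\ (p-1)^2\pmod{p^2},
\]
and for $j=d-p|v_2|$ it reads
\[
i+b(p-1)\equiv0\ \text{ or }\ p^2-p+1\pmod{p^2}.
\]
In case (3) we have $1\le i\le p-4$. So $1\le i+b(p-1)\le p^2-p-3$, and this number is not divisible by $p-1$. None of the four congruences can hold.
\end{proof}

The next step bounds the filtration of $v_3^s$ from above. We multiply by $\lambda_2^K$ in order to separate two classes of the same degree in $V(2)_*\gr^sX$.

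\begin{prop}\label{v3}
The class $\lambda_2^Kv_3^s$ has nonzero image in $V(2)_*Z$.
\end{prop}

\begin{proof}
Suppose that $y=\lambda_2^Kv_3^s\in V(2)_*X$ lifts to $V(2)_*F^{s+1}X$. We have $\can(y)=\varphi(y)$ in $V(2)_*T^{t\bT}$, so by \eqref{frob} this class lifts to $V(2)_*(F^{p(s+1)}T)^{t\bT}$. The spectrum $V(2)\wedge F^{p(s+1)}T$ has no homotopy below degree
\[
p(s+1)|v_2|=2p^3s+2p^3-2p(s+1).
\]
Hence $\can(y)$ cannot be detected in the $\bT$-Tate spectral sequence by a nonzero class of smaller vertical degree. But by Theorem \ref{known}(2) and (4), it is detected by a unit multiple of the nonzero class $\lambda_2(t\mu)^s$, whose vertical degree is $2p^3s+2p^2-1$. Since $s<p$, this is a contradiction.
\end{proof}

\begin{prop}\label{leading}
There is a $c\in k^\times$ such that the image of $\gamma_s''$ in $V(1)_*Z$ is the image of $c\mu^a\in V(1)_{d+2p}\gr^sX$.
\end{prop}

\begin{proof}
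By Proposition \ref{LQ}(1), multiplication by $v_2$ on $V(1)_*\gr^0X$ is injective on classes of degree greater than $e_1=2p^2+2p-2$, and every class of degree greater than $e_1$ is divisible by $v_2$. Since $v_2\gamma_s''=0$, the class $\gamma_s''$ maps to zero in $V(1)_*\gr^0X$. By Lemma \ref{degrees}(1), its image in $V(1)_*Z$ comes from $c\mu^a$ for some $c\in k$. It remains to show that this image is nonzero.

Suppose that it is zero. Then $v_3^s\in V(2)_*Z$ is the reduction of some $y\in V(1)_{s|v_3|}Z$. Let $Z'=F^1X/F^{s+1}X$, and consider the cofiber sequence $Z'\to Z\to\gr^0X$. Because $s|v_3|-s|v_2|>e_1$, the image of $y$ in $V(1)_*\gr^0X$ has the form $v_2^{s+1}y_0$. The spectrum $Z'$ has $s$ layers, each of which admits an $\ell$-module structure, so $v_2^s$ annihilates $V(1)_*Z'$ by Lemma \ref{null}. The boundary of $v_2^sy_0$ therefore vanishes, and $v_2^sy_0$ lifts to a class $y_1\in V(1)_*Z$.

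The class $y-v_2y_1$ still reduces to $v_3^s$, and it comes from a class $y'\in V(1)_{s|v_3|}Z'$. By Lemma \ref{degrees}(2), the product $\lambda_2^Ky'$ is zero. Hence $\lambda_2^Kv_3^s=0$ in $V(2)_*Z$, which contradicts Proposition \ref{v3}.
\end{proof}

\subsection{Coefficients modulo $(p,v_1^p,v_2^p)$}
The spectrum $\hV$ was only constructed $E(3)$-locally. We now construct a finite $A$-module that localizes to $A\wedge\hV$.

By Theorem \ref{telescope} and Proposition \ref{LQ}(2) for the field $\bF_p$, the fiber of $U\wedge A\to U\wedge L_3A$ has homotopy only in degrees less than $2p^2-2p+2$. The image of $v_2^p\in\pi_*L_3U$ therefore lifts to a class
\[
\nu\in U_{p|v_2|}A .
\]
Multiplication by $\nu$ is an $A$-linear self-map of $A\wedge U$. Let $M$ be its cofiber. This is a finite $A$-module with cells in dimensions at most
\[
h=2p^3+2p^2-4p+3 ,
\]
and $h<d$ because $s\ge2$. By construction $L_3^fM\simeq A\wedge\hV$ as $A$-modules under $A\wedge U$. So for every $A$-module $N$ we have
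\begin{equation}\label{localM}
L_3^f(N\wedge_AM)\simeq N\wedge\hV .
\end{equation}

\begin{lem}\label{range}
For $j\ge h$, the group $\pi_j(\gr^0X\wedge_AM)$ is zero and the map $\pi_j(X\wedge_AM)\to\pi_j(X\wedge\hV)$ is injective.
\end{lem}

\begin{proof}
Let $N$ be $\gr^0X$ or $X$, and let $C$ be the fiber of $N\to L_3^fN$. By \eqref{localM}, the fiber of $N\wedge_AM\to N\wedge\hV$ is $C\wedge_AM$. By Proposition \ref{LQ}(2), it has homotopy only in degrees less than $h$. Finally, $\gr^0X$ is $T(3)$-acyclic, so $\gr^0X\wedge\hV=0$ by \eqref{acyclic}.
\end{proof}

\begin{lem}\label{nu}
Multiplication by $\nu$ is zero on $U_*\gr^sX$.
\end{lem}

\begin{proof}
We first compute the image of $\nu$ in $U_*\THH(B)$. Since $V(2)\wedge B=H\bF_p$, Theorem \ref{known}(1) describes the $B$-module cells of $\THH(B)$. Below dimension $2p^3-1$, the cofiber of $B\to\THH(B)$ has three cells, corresponding to $\lambda_1$, $\lambda_2$ and $\lambda_1\lambda_2$. Their dimensions are congruent to $1$ or $2$ modulo $2p-2$. On the other hand, $U_*B=P(v_1,v_2)/(v_1^p)$ is concentrated in degrees divisible by $2p-2$, and $p|v_2|=2p^3-2p$ is such a degree. So the image of $\nu$ comes from $U_{p|v_2|}B=\bF_p\{v_2^p\}$.

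The ring $A$ acts on $\gr^sT$ through $\THH(B)$. Thus $\nu$ acts on $U_*\gr^sT$ as a scalar multiple of $v_2^p\in\pi_*B$, and this action is zero by Lemma \ref{null}. By Proposition \ref{layers}, the group $U_*\gr^sX$ injects into $U_*\gr^sT$, compatibly with $\nu$.
\end{proof}

\subsection{Detecting $\gamma$ elements in $\TC$}\label{third}

\begin{thm}\label{TC}
For $2\le s\le p-3$, the element $\gamma_s$ has nonzero image in $\pi_d(X\wedge\hV)$.
\end{thm}

\begin{proof}
By Lemma \ref{range}, it suffices to show that $\gamma_s$ is nonzero in $\pi_d(X\wedge_AM)$. We show that it is nonzero in $\pi_d(Z\wedge_AM)$.

Apply $\delta_0\delta_1$ to Proposition \ref{leading}. We find that the image of $\gamma_s$ in $\pi_dZ$ is the image of $\delta_0\delta_1(c\mu^a)\in\pi_d\gr^sX$. Since $a\equiv-s-1\not\equiv0,1\bmod p$, Lemma \ref{bockstein} shows that this class is nonzero in $U_d\gr^sX$. It is therefore enough to prove that both maps
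\[
U_d\gr^sX\longrightarrow\pi_d(\gr^sX\wedge_AM)\longrightarrow\pi_d(Z\wedge_AM)
\]
are injective.

The kernel of the first map is the image of $\nu$, which is zero by Lemma \ref{nu}. The kernel of the second is a quotient of $\pi_{d+1}((X/F^sX)\wedge_AM)$. We check that this group vanishes layer by layer. We have $\pi_{d+1}(\gr^0X\wedge_AM)=0$ by Lemma \ref{range}. For $0<m<s$ there is an exact sequence
\[
U_{d+1}\gr^mX\longrightarrow\pi_{d+1}(\gr^mX\wedge_AM)\longrightarrow U_{d-p|v_2|}\gr^mX ,
\]
and both outer terms vanish by Lemma \ref{degrees}(3).
\end{proof}

\begin{cor}\label{periodic}
There is a subset $\mathcal G\subset\bZ/p^2$ satisfying Theorem \ref{main}(1) such that $L_{T(3)}\TC(B_k)$ detects $\gamma_s$ for every algebraically closed field $k$ of characteristic $p$ and every $s>0$ whose class lies in $\mathcal G$.
\end{cor}

\begin{proof}
Fix $2\le r\le p-3$. The map $w$ is an equivalence. By Proposition \ref{poly}, the element $\gamma_{r+pj}$ therefore vanishes in $\pi_*(\TC(B_k)\wedge\hV)$ exactly when the image of $\sum_{i=0}^3\binom jic_i$ does. This image is a polynomial function of $j\in\bF_p$ of degree at most three, with values in an $\bF_p$-vector space. It is nonzero at $j=0$ by Theorem \ref{TC}. So its zero set $N_r(k)\subset\bF_p$ has at most three elements and does not contain $0$.

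An embedding $k\subset k'$ gives an inclusion $N_r(k)\subset N_r(k')$, and any finite collection of algebraically closed fields of characteristic $p$ embeds in a common one. Hence the union $N_r$ of all the sets $N_r(k)$ also has at most three elements and does not contain $0$. Define
\[
\mathcal G=\{\,r+pj:\ 2\le r\le p-3,\ j\in\bF_p\setminus N_r\,\}\subset\bZ/p^2 .
\]
If the class of $s$ lies in $\mathcal G$, then $\gamma_s$ is nonzero in $\pi_*(\TC(B_k)\wedge\hV)$. By \eqref{acyclic}, this group is $\pi_*(L_{T(3)}\TC(B_k)\wedge\hV)$, so $\gamma_s$ is nonzero in $\pi_*L_{T(3)}\TC(B_k)$.
\end{proof}

\subsection{Detecting $\gamma$ elements in algebraic K-theory}
We use two general theorems. The purity theorem \cite{LMMT,CMNN} says that $L_{T(3)}\K$ inverts every map of $E_1$-rings that is both a $T(2)$-equivalence and a $T(3)$-equivalence. The chromatic Nullstellensatz \cite[Theorem D]{BSY} says that a commutative ring spectrum with $L_{T(2)}R\ne0$ admits a commutative ring map to a Lubin--Tate theory of height two with algebraically closed residue field. We also recall that a ring spectrum is $T(n)$-acyclic if and only if it is $K(n)$-acyclic \cite[Lemma 2.3]{LMMT}.

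For an $E_1$-ring $R$, the unit map $S\to\K(R)$ is the map classifying $[R]\in\K_0(R)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal G$ be as in Corollary \ref{periodic}, and let $s>0$ have class in $\mathcal G$. Choose a map $R\to E$ to a Lubin--Tate theory of height two with algebraically closed residue field $k$. It suffices to show that $\gamma_s\cdot[E]$ is nonzero in $\pi_*L_{T(3)}\K(E)$.

Let $\widehat B=L_{K(2)}B_k$. By Lemma \ref{maps}(2), restriction of scalars defines a map of spectra $\K(E)\to\K(\widehat B)$ that sends $[E]$ to $(p^2-1)[\widehat B]$. As $p^2-1$ is prime to $p$, it suffices to show that $\gamma_s\cdot[\widehat B]$ is nonzero in $\pi_*L_{T(3)}\K(\widehat B)$.

The map $B_k\to\widehat B$ is a $T(2)$-equivalence between $T(3)$-acyclic rings. By purity and the cyclotomic trace, we obtain maps under $S$
\[
L_{T(3)}\K(\widehat B)\xleftarrow{\ \simeq\ }L_{T(3)}\K(B_k)\longrightarrow L_{T(3)}\TC(B_k).
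\]
The right-hand term detects $\gamma_s$ by Corollary \ref{periodic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $K(2)_*R=0$, then $R$ is $T(2)$-acyclic. So $v_2^j=0$ in $V(1)_*R$ for all large $j$, and $R$ detects only finitely many $\beta_j$. Part (1) now follows from Theorem \ref{main}, as does one direction of (2).

Conversely, suppose that $K(2)_*R=0$. Then $K(3)_*R=0$ by \cite{Hahn}, so $\K(R)$ is $T(3)$-acyclic by purity. Hence $v_3^s=0$ in $V(2)_*\K(R)$ for all large $s$, and $\K(R)$ detects only finitely many $\gamma_s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The spectra $\mathrm{tmf}$, $MU$ and $E_m$ for $m\ge2$ are not $K(2)$-acyclic. The spectra $ku$ and $\K(F)$ are not $K(1)$-acyclic; for $\K(F)$ this follows from Suslin's calculation of the K-theory of the algebraic closure of $F$ \cite{Suslin}. By the red-shift theorem \cite{BSY}, neither $\K(ku)$ nor $\K(\K(F))$ is $K(2)$-acyclic. Now apply Theorem \ref{main}.
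\end{proof}

\end{document}
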